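\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\adj}{adj}

\title{Incompressible viscoelastic fluids in critical spaces:\\ global existence by one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Zhang and Fang on global solutions of the incompressible viscoelastic system in critical Besov spaces. When particles are labelled by their positions in the undeformed configuration, the system becomes a strongly damped wave equation with constant coefficients and a polynomial right-hand side that loses no derivative. One application of Banach's fixed point theorem solves this equation on the whole time half-line, with the smoothing of the velocity and the decay of the deformation. The same contraction gives local existence for large data, higher regularity, and uniqueness in every dimension $N\geq2$.
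\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for an incompressible viscoelastic fluid with Hookean elasticity:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\nabla\cdot v=0,\qquad x\in\R^N,\ N\geq2,\\
v_t+v\cdot\nabla v+\nabla p=\mu\Delta v+\nabla\cdot(FF^\top),\\
F_t+v\cdot\nabla F=\nabla v\,F,\\
(v,F)|_{t=0}=(v_0,F_0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $p$ and the deformation tensor $F=I+E$. The viscosity $\mu$ is a positive constant. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\nabla\cdot F)_i=\partial_jF_{ij}$, with repeated indices summed. We abbreviate
$$
n=\frac N2,\qquad B^s=\dot B^s_{2,1}(\R^N),\qquad \|f\|_s=\|f\|_{B^s}.
$$

Small global solutions in Sobolev spaces were constructed by Lin, Liu and Zhang \cite{LLZ}, Chen and Zhang \cite{CZ}, and Lei, Liu and Zhou \cite{Lei}. The scaling $(v_0,F_0)(x)\mapsto(lv_0,F_0)(lx)$ singles out $B^{n-1}\times B^n$ as a critical space for $(v_0,E_0)$. Global existence at this regularity is due to Zhang and Fang \cite{ZF} and, independently, Qian \cite{Qian}. An $L^p$ version is in \cite{ZFp}. Chen and Hao \cite{CH} and Zhai \cite{Zhai} later treated the undamped Oldroyd--B system, which includes the equations for $(v,FF^\top-I)$ and needs no compatibility condition. The proofs in \cite{ZF,Qian,CH} are Eulerian. They rest on estimates for a parabolic--hyperbolic system with convection, of the kind introduced by Danchin \cite{Dan} for compressible flows.

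As in \cite{ZF}, the data are subject to the incompressibility constraints
\begin{equation}\label{inc}
\nabla\cdot v_0=0,\qquad \det F_0=1,\qquad \nabla\cdot F_0^\top=0,
\end{equation}
and, for the global result, to the compatibility condition
\begin{equation}\label{comp}
F_{0lj}\,\partial_lF_{0im}=F_{0lm}\,\partial_lF_{0ij}.
\end{equation}
The equation for $F$ propagates $\nabla\cdot F^\top=0$ (Lemma \ref{L-change}), so the elastic force may equally be written $\partial_jE_{ij}+E_{jk}\partial_jE_{ik}$. We look for $(v,E)$ in the spaces
\begin{align*}
U^s_T&=\big(C([0,T];B^{s-1})\cap L^1(0,T;B^{s+1})\big)\times C([0,T];B^s),\\
V^s&=\big(C_b(\R^+;B^{s-1})\cap L^1(\R^+;B^{s+1})\big)\\
&\qquad\times\big(C_b(\R^+;B^{s-1}\cap B^s)\cap L^2(\R^+;B^s)\big).
\end{align*}
The two statements below are Theorems 1.1, 1.2 and 6.1 of \cite{ZF}. The norm $\widetilde B^n$ is that of $B^{n+1}$ at low frequencies and that of $B^n$ at high frequencies; see \eqref{norms}.

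\begin{thm}[Local result]\label{T-loc}
Let $v_0\in B^{n-1}$ and $E_0\in B^n$ satisfy \eqref{inc}.
\begin{description}
\item[1)] For some $T>0$, system \eqref{sys} has a solution $(v,E)\in U^n_T$. It satisfies the constraints \eqref{inc} at every time, and
$$
\|(v,E)\|_{U^n_T}\leq C(N,\mu)\,(\|E_0\|_n+\|v_0\|_{n-1}).
$$
For every $T'>0$ there is at most one solution in $U^n_{T'}$.
\item[2)] If also $v_0\in B^{s-1}$ and $E_0\in B^s$ with $n<s<n+1$, then for the same $T$,
$$
\|(v,E)\|_{U^s_T}\leq C(N,\mu,s,\|E_0\|_n)\,(\|E_0\|_s+\|v_0\|_{s-1}).
$$
\end{description}
\end{thm}

\begin{thm}[Global result]\label{T-glob}
There are $\lambda,M>0$, depending only on $N$ and $\mu$, with the following property. Let $v_0\in B^{n-1}$ and $E_0\in B^{n-1}\cap B^n$ satisfy \eqref{inc}, \eqref{comp} and
$$
\alpha:=\|E_0\|_{n-1}+\|E_0\|_n+\|v_0\|_{n-1}\leq\lambda.
$$
\begin{description}
\item[1)] System \eqref{sys} has a global solution $(v,E)\in V^n$, unique in each $U^n_T$, and
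$$
\|(v,E)\|_{V^n}+\|E\|_{L^1(\R^+;\widetilde B^n)}\leq M\alpha.
$$
\item[2)] If also $v_0\in B^{s-1}$ and $E_0\in B^s$ with $n<s<n+1$, then
\begin{equation}\label{high}
\|(v,E)\|_{V^s}\leq C(N,\mu,s)\,(\|E_0\|_{s-1}+\|E_0\|_s+\|v_0\|_{s-1}).
\end{equation}
\end{description}
\end{thm}

\begin{rem}
The term $\|E_0\|_{s-1}$ in \eqref{high} is finite by interpolation, so it is not an extra hypothesis. It is not printed in \cite{ZF}, but it is necessary if $C$ is to be independent of the data, because the left side dominates it. Indeed, let $\Phi$ be the time-$\delta$ flow of a nonzero solenoidal test field, and take $v_0=0$, $F_0(x)=(\nabla\Phi\circ\Phi^{-1})(x/L)$. For any $L$ these data are admissible when $\delta$ is small, and $\|E_0\|_{s-1}/\|E_0\|_s\approx L$.
\end{rem}

Our proof starts from the meaning of \eqref{comp}: the tensor $F_0$ is the gradient of a deformation of some reference configuration. Let $Y(t,y)$ be the displacement from that configuration. In the variable $y$ there is no convection, the equation for $F$ is solved by $F=I+\nabla Y$, and the elastic force is exactly $\Delta Y$. What remains is one equation,
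$$
\cL Y=\cN(Y),\qquad \cL=\partial_t^2-\mu\Delta\partial_t-\Delta,
$$
where $\cN$ is a finite sum of multilinear terms of degree at least two. This is a contraction problem for the single unknown $\cL Y\in L^1(\R^+;B^{n-1})$.

Three elementary estimates suffice: one product law, one bound for changes of variables, and one energy estimate for $\cL$. All three are proved below from Bernstein's inequalities. We need no estimate for a system with convection, no commutator or transport estimate, no product law in hybrid spaces and no compactness argument. The global solution is not obtained by continuing a local one. The logarithmic interpolation used for uniqueness in \cite{ZF,CH} also disappears, and $N=2$ is not a separate case.

Several ingredients are borrowed. The material form of the Hookean equations is classical; see Ebin \cite{Ebin} for $\mu=0$, and Jiang and Jiang \cite{JJ} for $\mu>0$ in Sobolev spaces. That $F^{-1}$ is curl free was exploited in \cite{CZ}. The closest work in method is that of Danchin and Mucha \cite{DM}, who solved the inhomogeneous Navier--Stokes equations in critical spaces by a Lagrangian contraction. Our use of Piola's identity follows theirs. Guo \cite{Guo} uses Lagrangian stability estimates in a local theory for \eqref{sys} in $L^p$ critical spaces with $p\geq2N$. The first step of Lemma \ref{L-comp} is an argument of Vishik \cite{Vishik}, and the energy in Proposition \ref{P-lin} is a constant-coefficient form of that in \cite{Dan}. What we add is the reduction of the whole global critical theorem to one contraction.

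Section \ref{S2} rewrites the system in material coordinates, and Section \ref{S3} contains the two lemmas on Besov spaces. The linear estimate and the contraction are in Section \ref{S4}. Theorems \ref{T-loc} and \ref{T-glob} follow in Sections \ref{S5} and \ref{S6} from two choices of the particle labels. Replacing $(v,F,p)(t,x)$ by $(v,F,p)(\mu t,\mu x)$, we assume from now on that $\mu=1$.

\section{Basic mechanics in material coordinates}\label{S2}

Let $X(t,y)=y+Y(t,y)$, and let a dot denote $\partial_t$ at fixed $y$. Set
$$
J=\det\nabla X,\qquad A=\adj\nabla X,\qquad R=J-1-\nabla\cdot Y,
$$
so that $A\nabla X=JI$. Both $A-I$ and $R$ are polynomials in $\nabla Y$. They vanish at $\nabla Y=0$ to first and second order respectively. Jacobi's formula and Piola's identity $\partial_kA_{ki}=0$ give
\begin{equation}\label{jac}
\dot J=A_{ki}\partial_k\dot Y_i=\nabla\cdot(A\dot Y).
\end{equation}

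This section uses only the chain rule and Leibniz's rule. In our applications, on bounded time intervals, $\nabla X$ and $F$ are bounded with gradients in $L^\infty_tL^N$, and
$$
\dot X\in L^2_tL^\infty,\qquad \nabla\dot X\in L^1_tL^\infty\cap L^2_tL^N,\qquad \ddot X,\ \nabla^2\dot X\in L^1_tL^N.
$$
At this regularity both rules follow by mollification in space, since composition with a volume-preserving map is an isometry of $L^N$.

\begin{lem}\label{L-change}
Suppose that each $X(t)$ is a $C^1$ diffeomorphism of $\R^N$ with $J=1$, and let $v\circ X=\dot Y$. Then $\nabla\cdot v=0$. The third equation of \eqref{sys} holds if and only if
\begin{equation}\label{cauchy}
F\circ X=\nabla X\,G\quad\text{with $G$ independent of $t$.}
\end{equation}
In that case $(\det F)\circ X=\det G$ and $(\nabla\cdot F^\top)\circ X=\nabla\cdot G^\top$. The second equation of \eqref{sys} then holds for some $p$ if and only if $(\nabla X)^\top(\cL Y-\cV)$ is a gradient, where
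$$
\cV=\nabla\cdot\big(\nabla\dot Y(AA^\top-I)+\nabla X\,\tau\big),\qquad \tau=GG^\top-I.
$$
\end{lem}

\begin{proof}
For a vector field $w$ we have
\begin{gather}
(w_t+v\cdot\nabla w)\circ X=\partial_t(w\circ X),\qquad (\nabla w)\circ X=\nabla(w\circ X)A,\notag\\
(\nabla\cdot w)\circ X=\nabla\cdot\big(A(w\circ X)\big).\label{div}
\end{gather}
Thus $\nabla\cdot v=0$ by \eqref{jac}. The equation for $F$ reads $\partial_t(F\circ X)=\nabla\dot X\,A\,(F\circ X)$. Since $A=(\nabla X)^{-1}$, this says that $G=A(F\circ X)$ does not depend on $t$. The next two identities follow by taking determinants and by applying \eqref{div} to the columns of $F$. Applied to the rows of $\nabla v+FF^\top$, formula \eqref{div} gives
$$
\big(\Delta v+\nabla\cdot(FF^\top)\big)\circ X=\nabla\cdot\big(\nabla\dot YAA^\top+\nabla X\,GG^\top\big)=\Delta\dot Y+\Delta Y+\cV.
$$
So the momentum equation is $\cL Y-\cV=-(\nabla p)\circ X$. Finally, $(\nabla X)^\top\big((\nabla p)\circ X\big)=\nabla(p\circ X)$.
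\end{proof}

We shall impose $J=1$ by requiring $\cL J=0$.

\begin{lem}\label{L-J}
Whether or not $J=1$, we have $\cL J=\nabla\cdot(\cL Y+\cW)$, where
$$
\cW=\dot A\dot Y+(A-I)(\cL Y+\Delta\dot Y+\Delta Y)-\nabla(R+\dot R).
$$
\end{lem}

\begin{proof}
We have $\cL J=\nabla\cdot\cL Y+\ddot R-\Delta(R+\dot R)$, and $\dot R=\nabla\cdot((A-I)\dot Y)$ by \eqref{jac}. Differentiate the last identity in time and use $\ddot Y=\cL Y+\Delta\dot Y+\Delta Y$.
\end{proof}

Let $\QQ=\nabla\Delta^{-1}\nabla\cdot$ and $\PP=\mathrm{Id}-\QQ$. The momentum equation and the equation $\cL J=0$ take the form
$$
\PP\big((\nabla X)^\top(\cL Y-\cV)\big)=0,\qquad \QQ(\cL Y+\cW)=0.
$$
These are the solenoidal and the gradient part of the single equation
\begin{equation}\label{main}
\cL Y=\cN(Y):=\PP\big((\nabla X)^\top\cV-(\nabla Y)^\top\cL Y\big)-\QQ\cW.
\end{equation}
The last lemma will allow us to take $G=I$, and so $\tau=0$, in the global problem.

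\begin{lem}\label{L-curl}
If $\det F_0=1$ and \eqref{comp} holds, then the rows of $F_0^{-1}$ are curl free.
\end{lem}

\begin{proof}
Differentiating $F_0^{-1}F_0=I$ gives
$$
F_{0lj}F_{0km}\,\partial_l(F_0^{-1})_{ik}=-(F_0^{-1})_{ik}\,F_{0lj}\partial_lF_{0km}.
$$
The right side is symmetric in $(j,m)$. As $F_0$ is invertible, $\partial_l(F_0^{-1})_{ik}$ is symmetric in $(l,k)$.
\end{proof}

\section{Littlewood--Paley blocks and Besov spaces}\label{S3}

Fix a smooth radial $\varphi\geq0$ supported in $\mathcal C=\{\frac34\leq|\xi|\leq\frac83\}$, with $\sum_{q\in\mathbb Z}\varphi(2^{-q}\xi)=1$ for $\xi\neq0$. Put $\Delta_q=\varphi(2^{-q}D)$ and
\begin{equation}\label{norms}
\|f\|_\sigma=\sum_q2^{q\sigma}\|\Delta_qf\|_{L^2},\qquad
\|f\|_{\widetilde B^\sigma}=\sum_q2^{q\sigma}\min(1,2^q)\|\Delta_qf\|_{L^2}.
\end{equation}
The space $B^\sigma$ consists of the tempered distributions $f=\sum_q\Delta_qf$ with $\|f\|_\sigma<\infty$. The second norm is equivalent to the one called $\widetilde B^{\sigma,1}_\mu$ in \cite{ZF}.

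We recall some direct consequences of Bernstein's inequalities \cite[Chapter 2]{BCD}. For $0\leq\sigma\leq n$, $B^\sigma$ is a Banach space embedded in $L^r$, where $\frac1r=\frac12-\frac\sigma N$. In particular $B^{n-1}\subset L^N$, and the elements of $B^n$ are bounded and continuous. We have $\|\nabla f\|_{\sigma-1}\approx\|f\|_\sigma$, and $\PP,\QQ$ are bounded for all these norms. Norms with $\sigma>n$ will be applied only to elements of $B^{n-1}$ or $B^n$.

A \emph{$k$-block} is an $L^2$ function with spectrum in $2^k\mathcal C$. It satisfies $\|f\|_\sigma\approx2^{k\sigma}\|f\|_{L^2}$. The norms \eqref{norms} are $\ell^1$ sums and the series $\sum\Delta_qf$ converges in some $L^r$. Hence it suffices to prove the next two estimates for blocks.

\begin{lem}\label{L-prod}
For $0\leq\sigma\leq n$ we have $\|fg\|_\sigma\leq C(N)\|f\|_n\|g\|_\sigma$.
\end{lem}

\begin{proof}
Let $f$ be a $j$-block and $g$ a $k$-block, both of norm one in $L^2$. The inequalities of H\"older and Bernstein give $\|\Delta_q(fg)\|_{L^2}\lesssim2^{n\min(q,j,k)}$. If $|j-k|\leq2$, only $q\leq k+4$ contribute, so $\|fg\|_\sigma\lesssim2^{(n+\sigma)k}\lesssim2^{nj+\sigma k}$. Otherwise only $|q-\max(j,k)|\leq2$ contribute, and
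$$
\|fg\|_\sigma\lesssim2^{\sigma\max(j,k)+n\min(j,k)}\leq2^{nj+\sigma k}.\qedhere
$$
\end{proof}

Applying the lemma to $\nabla(fg)=f\nabla g+g\nabla f$, we also get
\begin{equation}\label{tame}
\|fg\|_s\lesssim\|f\|_n\|g\|_s+\|f\|_s\|g\|_n,\qquad n\leq s\leq n+1.
\end{equation}

\begin{lem}\label{L-comp}
Let $X$ be a $C^1$ diffeomorphism of $\R^N$ with $\nabla X=(M_1\circ X)M_2$, where $\det M_i=1$, $M_i-I\in B^n$ and $\|M_i-I\|_n\leq K$. Then
$$
\|f\circ X\|_\sigma+\|f\circ X^{-1}\|_\sigma\leq C(N,K,\sigma)\|f\|_\sigma,\qquad 0\leq\sigma\leq n+1.
$$
Suppose moreover that $X(t)$ is a family of such maps, with the same $K$ and with $X-\mathrm{id}\in C_tL^\infty$. If $0\leq\sigma<n+1$ and $f\in C_tB^\sigma$, then $f\circ X^{-1}\in C_tB^\sigma$.
\end{lem}

\begin{proof}
We have $\nabla(X^{-1})=(M_2^{-1}\circ X^{-1})M_1^{-1}$, and $M_i^{-1}=\adj M_i\in I+B^n$ by Lemma \ref{L-prod}. So $X^{-1}$ satisfies the hypothesis with another $K$, and it suffices to estimate $f\circ X$. Both maps are Lipschitz and preserve volume. For a $k$-block $f$ and $h\in L^2$, both of norm one in $L^2$,
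\begin{gather*}
\|\Delta_q(f\circ X)\|_{L^2}\lesssim2^{-q}\|\nabla(f\circ X)\|_{L^2}\lesssim2^{k-q},\\
|\langle\Delta_q(f\circ X),h\rangle|=|\langle f,(\Delta_qh)\circ X^{-1}\rangle|
\lesssim2^{-k}\big\|\nabla\big((\Delta_qh)\circ X^{-1}\big)\big\|_{L^2}\lesssim2^{q-k}.
\end{gather*}
Hence $\|\Delta_q(f\circ X)\|_{L^2}\lesssim2^{-|q-k|}$, which proves the estimate for $0\leq\sigma<1$. For $1\leq\sigma\leq n+1$, it passes from $\sigma-1$ to $\sigma$ by Lemma \ref{L-prod} and the identity
$$
\nabla(f\circ X)=\big((\nabla f\,M_1)\circ X\big)M_2.
$$

By this uniform bound, continuity need only be checked for a block $f$ independent of $t$. Then $f\circ X(t)^{-1}$ is continuous in $L^2$, as one sees by approximating $f$ in $L^2$ by test functions. Its $q$-th block has $L^2$ norm at most $C_f\min(2^q,2^{-q(n+1)})$, so dominated convergence applies to the sum over $q$.
\end{proof}

\section{A linear model without convection, and its perturbation}\label{S4}

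In this section $0<T\leq\infty$, all time norms are taken on $(0,T)$, and $n\leq s\leq n+1$. Fix $Y_0\in B^n\cap B^{n+1}$ and $Y_1\in B^{n-1}$, and put
\begin{gather*}
D_s=\|\nabla Y_0\|_{s-1}+\|\nabla Y_0\|_s+\|Y_1\|_{s-1},\\
[Y]_s=\|\nabla Y\|_{L^\infty B^s\cap L^2B^s}+\|\dot Y\|_{L^2B^s\cap L^1B^{s+1}}+\|\cL Y\|_{L^1B^{s-1}}.
\end{gather*}

\begin{prop}\label{P-lin}
For $Z\in L^1B^{n-1}$, the problem $\cL Y=Z$, $(Y,\dot Y)|_{t=0}=(Y_0,Y_1)$ has a unique solution $Y=Y^Z$ in $C_tB^n$. With $C_0=C_0(N)$,
\begin{equation}\label{lin}
[Y]_s+\|(\dot Y,\nabla Y)\|_{L^\infty B^{s-1}}+\|\nabla Y\|_{L^1\widetilde B^s}\leq C_0\big(D_s+\|Z\|_{L^1B^{s-1}}\big).
\end{equation}
When the right side is finite, $\dot Y\in C_tB^{s-1}$ and $\nabla Y\in C_t(B^{s-1}\cap B^s)$.
\end{prop}

\begin{proof}
The block $u=\Delta_qY$ is determined by $\cL u=z:=\Delta_qZ$, which is a linear ordinary differential equation in the space of $q$-blocks. Write $|\cdot|$ for the $L^2$ norm and set
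$$
H^2=|\dot u|^2+|\dot u-\Delta u|^2+2|\nabla u|^2,\qquad m_q=H(0)+\int_0^T|z|\,dt.
$$
Then $H\approx|\dot u|+(1+2^q)|\nabla u|$. Taking the scalar product of the equation with $2\dot u-\Delta u$, we get
$$
\frac12\frac d{dt}H^2+|\nabla\dot u|^2+|\Delta u|^2=\langle z,2\dot u-\Delta u\rangle\leq2H|z|.
$$
Since $|\nabla\dot u|^2+|\Delta u|^2\gtrsim\min(1,4^q)H^2$, it follows that
\begin{equation}\label{block}
\sup_tH+\min(1,4^q)\int_0^TH\,dt+\Big(\int_0^T\big(|\nabla\dot u|^2+|\Delta u|^2\big)dt\Big)^{1/2}\lesssim m_q.
\end{equation}
We also have $4^q\int_0^T|\dot u|\,dt\lesssim m_q$. For $q\leq0$ this is contained in \eqref{block}. For $q>0$, the heat equation $(\partial_t-\Delta)\dot u=z+\Delta u$ gives $\frac d{dt}|\dot u|+c4^q|\dot u|\leq|z|+2H$, and we integrate using \eqref{block}.

Multiplying these bounds by $2^{q(s-1)}$ and summing gives \eqref{lin}. The series of blocks converges uniformly in time, which gives the continuity.
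\end{proof}

Now fix $G\in I+B^n$ and $\tau=GG^\top-I$. When $G=I$, we read $T\|\tau\|_s$ as $0$, even if $T=\infty$. Note that $Y^0$ is the solution of the homogeneous linear problem.

\begin{prop}\label{P-fix}
There is $\varepsilon=\varepsilon(N)\in(0,1)$ such that, if
\begin{equation}\label{small}
[Y^0]_n\leq\varepsilon/2\qquad\text{and}\qquad T\|\tau\|_n\leq\varepsilon^2,
\end{equation}
then \eqref{main} has exactly one solution $Y\in C_tB^n$ with data $(Y_0,Y_1)$ and $[Y]_n\leq\varepsilon$. It satisfies $\|\nabla Y\|_{L^\infty_{t,y}}\leq\frac12$ and, for $n\leq s\leq n+1$,
\begin{equation}\label{sol}
[Y]_s+\|(\dot Y,\nabla Y)\|_{L^\infty B^{s-1}}+\|\nabla Y\|_{L^1\widetilde B^s}\leq C(N)\big(D_s+T\|\tau\|_s\big).
\end{equation}
\end{prop}

\begin{proof}
Expand $\cV$ and $\cW$ by Leibniz's rule, recalling that $A-I$ vanishes to first order in $\nabla Y$ and $R$ to second order. Apart from the projectors, $\cN(Y)$ is then a finite sum of terms $\Pi(\nabla Y)\nabla\tau$ and $\Pi(\nabla Y)\,a\,b$. Here $\Pi$ is a polynomial, and $a,b$ are components of quantities in the same row of this table:
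$$
\begin{array}{l|l}
\qquad a&\qquad b\\ \hline
\nabla Y\in L^\infty B^n&\cL Y,\ \nabla^2\dot Y\in L^1B^{s-1}\rule{0pt}{12pt}\\
\nabla Y,\ \dot Y\in L^2B^n&\nabla^2Y,\ \nabla\dot Y\in L^2B^{s-1}\\
\nabla\dot Y,\ \tau\in L^1B^n&\nabla^2Y\in L^\infty B^{s-1}
\end{array}
$$
Let $[Y]_n,[Y']_n\leq\varepsilon\leq1$. In the spaces shown, each $a$ has norm $\lesssim\varepsilon$ and each $b$ has norm $\lesssim[Y]_s$. Lemma \ref{L-prod} with $\sigma=s-1$ and H\"older's inequality in time give
\begin{align}
\|\cN(Y)\|_{L^1B^{s-1}}&\leq C_1\big(\varepsilon[Y]_s+T\|\tau\|_s\big),\label{N1}\\
\|\cN(Y)-\cN(Y')\|_{L^1B^{n-1}}&\leq C_1\varepsilon[Y-Y']_n,\label{N2}
\end{align}
with $C_1=C_1(N)$. For \eqref{N2}, change one factor at a time: every resulting term keeps a factor of size $O(\varepsilon)$.

Choose $\varepsilon$ so that $4C_0C_1\varepsilon\leq1$ and so that $\|\nabla Y\|_n\leq\varepsilon$ implies $\|\nabla Y\|_{L^\infty}\leq\frac12$ in operator norm. The set
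$$
\mathcal K=\{Z\in L^1B^{n-1}:[Y^Z]_n\leq\varepsilon\}
$$
is closed and contains $0$. For $Z\in\mathcal K$ put $\Gamma Z=\cN(Y^Z)$. By \eqref{N1} and by \eqref{lin} with zero data,
$$
[Y^{\Gamma Z}]_n\leq[Y^0]_n+2C_0C_1\varepsilon^2\leq\varepsilon.
$$
So $\Gamma$ maps $\mathcal K$ to itself, and by \eqref{N2} its Lipschitz constant is at most $\frac14$. Its unique fixed point $Z$ gives the solution $Y=Y^Z$.

The iterates $Z_m=\Gamma^m0$ converge to $Z$, and by \eqref{lin} and \eqref{N1},
$$
\|Z_{m+1}\|_{L^1B^{s-1}}\leq\tfrac14\big(D_s+\|Z_m\|_{L^1B^{s-1}}\big)+C_1T\|\tau\|_s.
$$
Induction and Fatou's lemma give $\|Z\|_{L^1B^{s-1}}\leq D_s+2C_1T\|\tau\|_s$. Now \eqref{sol} follows from \eqref{lin}.
\end{proof}

\begin{prop}\label{P-back}
Let $(v_0,F_0)$ satisfy \eqref{inc}. Assume \eqref{small}, and suppose that $X_0=\mathrm{id}+Y_0$ is a diffeomorphism with
$$
\det\nabla X_0=1,\qquad F_0\circ X_0=\nabla X_0\,G,\qquad Y_1=v_0\circ X_0.
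$$
Let $Y$ be given by Proposition \ref{P-fix}. Then
\begin{equation}\label{euler}
v=\dot Y\circ X^{-1},\qquad E=(\nabla Y\,G+G-I)\circ X^{-1}
\end{equation}
solve \eqref{sys} and satisfy \eqref{inc} at every time. Lemma \ref{L-comp} applies to $X(t)$ with $K=1$. If $n\leq s<n+1$ and $D_s+\|G-I\|_s<\infty$, then $v\in C_tB^{s-1}$, $E\in C_tB^s$ and
\begin{equation}\label{vel}
\|v\|_{L^\infty B^{s-1}\cap L^1B^{s+1}}\leq C(N,s)\big(D_s+T\|\tau\|_s\big).
\end{equation}
\end{prop}

\begin{proof}
Each $X(t)$ is a $C^1$ diffeomorphism because $\|\nabla Y\|_{L^\infty}\leq\frac12$. The gradient part of \eqref{main} and Lemma \ref{L-J} give $\cL(J-1)=0$. At $t=0$ we have $J=1$, and $\dot J=(\nabla\cdot v_0)\circ X_0=0$ by \eqref{jac} and \eqref{div}. As $J-1\in C_tB^n$, uniqueness in Proposition \ref{P-lin} gives $J\equiv1$.

The solenoidal part of \eqref{main} and Lemma \ref{L-change} now show that \eqref{euler} solves \eqref{sys}. By the same lemma, $\det F$ and $\nabla\cdot F^\top$ are constant along trajectories.

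Lemma \ref{L-comp} applies with $M_1=I$ and $M_2=\nabla X$. Together with \eqref{tame}, it gives the continuity in time, the bound $\|v\|_{s-1}\lesssim\|\dot Y\|_{s-1}$, and
$$
\|\nabla v\|_s\lesssim\|\nabla\dot YA\|_s\lesssim\|\nabla\dot Y\|_s+\|\nabla\dot Y\|_n\|\nabla Y\|_s.
$$
Since $[Y]_n\leq1$, estimate \eqref{vel} follows from \eqref{sol}.
\end{proof}

\section{Local results}\label{S5}

Here we prove Theorem \ref{T-loc}, labelling the particles by their initial positions:
$$
X_0=\mathrm{id},\qquad G=F_0,\qquad Y_0=0,\qquad Y_1=v_0.
$$
If $Y(0)=0$ and $[Y]_n$ is finite on some time interval, then
\begin{equation}\label{short}
[Y]_n\to0\quad\text{as }T\to0.
\end{equation}
Indeed, $\|\nabla Y\|_{L^\infty B^n}\leq\|\nabla\dot Y\|_{L^1B^n}$, and the other parts of $[Y]_n$ are time integrals.

\subsection{Existence and further regularity}

By \eqref{short} we can choose $T\leq(1+\|E_0\|_n)^{-1}$ for which \eqref{small} holds. Proposition \ref{P-back} gives a solution on $[0,T]$. Let $n\leq s<n+1$. Since $\tau=E_0+E_0^\top+E_0E_0^\top$, estimate \eqref{tame} yields
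$$
D_s+T\|\tau\|_s\lesssim\|v_0\|_{s-1}+\|E_0\|_s.
$$
The required bounds for $v$ are now \eqref{vel}. Those for $E$ follow from \eqref{sol} and
$$
\|E\|_s\lesssim\|E_0+\nabla Y+\nabla YE_0\|_s\lesssim\|E_0\|_s+\|\nabla Y\|_s+\|E_0\|_n\|\nabla Y\|_s.
$$
When $s=n$ the last term is at most $\|E_0\|_n$, so the constant does not depend on the data.

\subsection{Uniqueness}

Let $(v,E)\in U^n_{T'}$ be any solution. By interpolation $v\in L^2B^n$. Lemma \ref{L-prod} and the equations, with $\PP$ applied to the second one, show that $v_t$, $\nabla p$ and $E_t$ lie in $L^1B^{n-1}$.

Since $v$ and $\nabla v$ belong to $L^1B^n$, the flow $X=\mathrm{id}+Y$ of $v$ consists of volume-preserving $C^1$ diffeomorphisms. Both $F\circ X$ and $\nabla XF_0$ solve the ordinary differential equation $\dot S=(\nabla v\circ X)S$ with $S(0)=F_0$, so they are equal. Thus $\det F=1$, and Lemma \ref{L-comp} applies with $M_1=F(t)$ and $M_2=F_0^{-1}$. It gives
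$$
\dot Y=v\circ X\in L^2B^n\cap L^1B^{n+1},\qquad \ddot Y=(v_t+v\cdot\nabla v)\circ X\in L^1B^{n-1}.
$$
Hence $Y\in C_t(B^n\cap B^{n+1})$ and $[Y]_n<\infty$. By Lemmas \ref{L-change} and \ref{L-J}, $Y$ solves \eqref{main} with $G=F_0$, and $(v,F)$ satisfies \eqref{inc} at every time.

By \eqref{short}, on a short interval $Y$ is the solution of Proposition \ref{P-fix}, and it determines $(v,E)$ through \eqref{euler}. So two solutions with the same data agree near $t=0$. The argument can be restarted at any time up to which they agree, so they agree on $[0,T']$. \hfill$\square$

\section{The global result}\label{S6}

To prove Theorem \ref{T-glob}, we label the particles by their undeformed positions.

The matrix $I-F_0^{-1}=I-\adj(I+E_0)$ is a polynomial in $E_0$ without constant term. By Lemma \ref{L-prod}, its norm in $B^{n-1}\cap B^n$ is $O(\alpha)$. By Lemma \ref{L-curl} it equals $\nabla\psi$, where
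$$
\psi=\Delta^{-1}\nabla\cdot(I-F_0^{-1})\in B^n\cap B^{n+1}.
$$
For small $\lambda$ we have $\|\nabla\psi\|_{L^\infty}\leq\frac12$, so $\mathrm{id}-\psi$ is a $C^1$ diffeomorphism with gradient $F_0^{-1}$. Its inverse $X_0=\mathrm{id}+Y_0$ satisfies $\nabla X_0=F_0\circ X_0$. We may therefore take
$$
G=I,\qquad \tau=0,\qquad Y_0=\psi\circ X_0,\qquad Y_1=v_0\circ X_0.
$$
Note that $\nabla Y_0=E_0\circ X_0$. Lemma \ref{L-comp} with $M_1=F_0$ and $M_2=I$ shows that $Y_0\in B^n\cap B^{n+1}$ and
\begin{equation}\label{data}
D_s\lesssim\|E_0\|_{s-1}+\|E_0\|_s+\|v_0\|_{s-1},\qquad n\leq s<n+1.
\end{equation}
In particular $[Y^0]_n\leq C_0D_n\lesssim\alpha$ with $T=\infty$. So \eqref{small} holds with $T=\infty$ if $\lambda$ is small, and Proposition \ref{P-back} gives the global solution
$$
v=\dot Y\circ X^{-1},\qquad E=\nabla Y\circ X^{-1}.
$$

Let $n\leq s<n+1$ and $D_s<\infty$. By Lemma \ref{L-comp}, for $\sigma=s-1$ and $\sigma=s$, the tensor $E$ is continuous in $B^\sigma$ and $\|E(t)\|_\sigma\lesssim\|\nabla Y(t)\|_\sigma$. With \eqref{sol} and \eqref{vel} this gives
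$$
\|(v,E)\|_{V^s}\lesssim D_s.
$$
By \eqref{data}, this is the bound in $V^n$ when $s=n$, and it is \eqref{high} when $s>n$.

Finally, for a block $f$, Lemma \ref{L-comp} gives
$$
\|f\circ X^{-1}\|_{\widetilde B^n}\leq\min_{\sigma\in\{n,n+1\}}\|f\circ X^{-1}\|_\sigma\lesssim\min_{\sigma\in\{n,n+1\}}\|f\|_\sigma\approx\|f\|_{\widetilde B^n}.
$$
Summing over the blocks of $\nabla Y$ and using \eqref{sol}, we get
$$
\|E\|_{L^1\widetilde B^n}\lesssim\|\nabla Y\|_{L^1\widetilde B^n}\lesssim\alpha.
$$
Uniqueness was proved in Section \ref{S5}. \hfill$\square$

\end{document}
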